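# Saddlepoint Expansions of the Minimum Error Probability of Noncoherent Rayleigh Block-Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the noncoherent, single-antenna, Rayleigh block-fading channel, Lancho *et al.* expanded an upper and a lower bound on the minimum error probability. Their two expansions differ by a power of the blocklength, and the upper one stops at the critical rate. We expand the minimum error probability itself. Over $L$ coherence intervals, no code improves on random coding by more than a relative amount $e^{-L^c}$. This holds uniformly for all rates above a threshold that lies strictly below the critical rate. At fixed rates between that threshold and the critical rate, the relative amount is exponentially small. The result is a saddlepoint expansion, to all orders, that remains valid through the critical rate and through capacity.

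## I. Introduction

A short-packet wireless link is governed by the trade-off between rate, blocklength and error probability. This trade-off is usually bracketed by an achievability bound and a converse bound, which are then approximated. However good the approximations are, the gap between the two bounds remains. This paper closes the gap, to every asymptotic order, for a standard fading model.

### A. State of the Art

Lancho *et al.* [1, Ths. 3 and 4] gave saddlepoint expansions of the RCU$_s$ and meta-converse bounds for this channel. Between the critical rate and capacity, the two have the same exponent. Their prefactors have orders $L^{-1/2}$ and $L^{-(1+\tau)/2}$, where $\tau\in(0,1)$ is the slope parameter. At fixed error probability, they determine the maximum coding rate up to $O((\log L)/L)$. High-SNR normal approximations are given in [2], [3].

For other channels, three kinds of sharper results are available.

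1. **Prefactors.** Above the critical rate, the minimum error probability is known up to a constant factor for the Gaussian channel [4] and for symmetric discrete channels [5]. Exact asymptotics of random coding are given in [6], and saddlepoint approximations of random-coding bounds in [7].
2. **Fixed error probability.** Moulin [8] bracketed the optimal log-size within one nat for weakly symmetric channels. For the Gaussian channel, Taricco [9] narrowed the bracket to Euler's constant. He also reports a draft that lowers the equal-energy converse by a further 0.0529 nats.
3. **Rates below the critical rate.** For some binary symmetric and Gaussian channels, the random-coding exponent is tight on an interval of such rates [10], [11].

### B. Contributions

Theorem 5 shows that the minimum error probability agrees with that of random coding up to a relative error $e^{-L^c}$. Theorem 6 turns this into a complete saddlepoint expansion. Both cover the critical rate and an interval below it. Corollaries 7 and 8 give the exact prefactors and all terms of the normal approximation.

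The converse compares the number of codewords whose likelihood exceeds a given level with a Poisson variable. The closest earlier comparisons are the use of Šidák's inequality for partial coverings in [12] and the one-sided Gaussian inequality in [13]. Both rest on flat boundaries, whereas ours are curved. That invariance under small random moves should force Poisson statistics is suggested by [14]. We use the interpolation of Plackett and Slepian [15], [16] (see also [17, App. B]), Delsarte's positivity argument [18], and hypercontractivity [19].

Sections II and III give the model and the basic identities. Section IV states the Poisson bounds, Section V the main theorems, and Section VI their consequences. Section VII concludes. The longer proofs are in the appendices.

## II. System Model

We use the model of [1]. For a coherence interval $T\ge2$,
$$\mathbf Y_\ell=H_\ell\mathbf X_\ell+\mathbf W_\ell\in\mathbb C^T,\qquad \ell=1,\dots,L .$$
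The $H_\ell$ and the entries of the $\mathbf W_\ell$ are i.i.d. $\mathcal{CN}(0,1)$ and unknown to both terminals. Every codeword satisfies $\|\mathbf X_\ell\|^2=T\rho$ for each $\ell$.

Let $\epsilon^*$ be the smallest average error probability of a code with $M=e^{LTR}$ codewords. Let $M^*$ be the largest code size at error probability $\epsilon$.

Throughout, $T$ is fixed, $\rho$ ranges over a compact subinterval of $(0,\infty)$, and $L$ is large. The positive constants $c,C$ may change from line to line. All estimates are uniform in $\rho$, the rate and the code. We write $\varphi,\Phi$ for the standard normal density and distribution function, and $Q=1-\Phi$.

## III. Preliminaries and Nonasymptotic Bounds

### A. Preliminaries

Put $P=T\rho$. Write the blocks of codeword $m$ as $\sqrt P\,\mathbf u_{m\ell}$ and the output blocks as $\|\mathbf y_\ell\|\mathbf v_\ell$. Define
$$a_\ell=\frac{P\|\mathbf y_\ell\|^2}{1+P},\qquad b_{m\ell}=|\mathbf u_{m\ell}^H\mathbf v_\ell|^2,\qquad \xi_m=\sum_\ell a_\ell b_{m\ell}.$$
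Given codeword $m$, the output has density $(1+P)^{-L}e^{\xi_m}$ relative to the law of the noise. We denote the noise law by $\mathsf P,\mathsf E$. Under it, the $\mathbf v_\ell$ are independent, uniform, and independent of $a=(a_1,\dots,a_L)$. Hence $b_{m\ell}$ is Beta$(1,T-1)$ for every codeword. We drop $m$ when only one codeword is involved.

Let $\kappa(x)=\log\mathsf E e^{xb}$ and $s=1/(1+\tau)$. Gallager's function [20] and the generalized information density are
$$E_0(\tau)=\log(1+P)-\log\mathsf E\,e^{(1+\tau)\kappa(sa_1)},\qquad S=\sum_\ell\big(sa_\ell b_\ell-\kappa(sa_\ell)\big).$$
Under the tilted law $\mathsf P_\tau$, the pairs $(a_\ell,b_\ell)$ are i.i.d. with density proportional to $e^{sab+\tau\kappa(sa)}$ relative to $\mathsf P$. The channel law $\mathsf P_{\rm ch}$ has density $e^{\tau S-LE_0(\tau)}$ relative to $\mathsf P_\tau$.

Differentiation gives $\mathsf E_\tau S=LE_0'(\tau)$. It also shows that the following quantities are positive, with $x=sa_1$:
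$$U_\tau=\mathsf E_\tau[x^2\kappa''(x)],\qquad V_\tau=-E_0''(\tau)=sU_\tau+\mathrm{Var}_\tau\big(x\kappa'(x)-\kappa(x)\big).$$
The capacity is $E_0'(0)/T$ and the critical rate is $R_{\rm cr}=E_0'(1)/T$.

### B. Nonasymptotic Bounds

Under maximum-likelihood decoding, a code has error probability $(1+P)^{-L}M^{-1}\mathsf E[\mathcal E(a)]$, where
$$\mathcal E(a)=\mathsf E\Big[\sum_me^{\xi_m}-\max_me^{\xi_m}\,\Big|\,a\Big]=\int e^\gamma\,\mathsf E[(N-1)^+|a]\,d\gamma$$
and $N=\#\{m:\xi_m>\gamma\}$. The mean $\lambda=\mathsf E[N|a]$ does not depend on the code, and
$$\mathsf E[(N-1)^+|a]=\lambda-1+\mathsf P[N=0|a].$$

For independent uniform $\mathbf u_{m\ell}$, the last probability averages to $(1-\lambda/M)^M\le e^{-\lambda}$. Let $\bar{\mathcal E}(a)=\int e^\gamma(\lambda-1+e^{-\lambda})\,d\gamma$. Let $\mathsf{pep}$ be the conditional probability, given the output, that an independent uniform codeword is more likely than the transmitted one. Integration by parts gives
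$$\epsilon^*\le\bar\epsilon:=\frac{\mathsf E\,\bar{\mathcal E}(a)}{M(1+P)^L}=\mathsf E_{\rm ch}\big[1-e^{-M\,\mathsf{pep}}\big].\tag{1}$$

For $\tau\in[0,1]$, we parametrize the level $\gamma$ by $\nu$ through
$$\gamma=\gamma_0+\frac{\nu}{s},\qquad \gamma_0=\frac1s\Big(\log M+\sum_\ell\kappa(sa_\ell)\Big).$$
With $\Sigma=S-\log M$, a change of measure gives
$$\lambda=\mathsf E_\tau\big[e^{-\Sigma}\mathbb 1\{\Sigma>\nu\}\,\big|\,a\big]\le e^{-\nu}.\tag{2}$$
Since $\mathsf{pep}\le e^{-S}$ and $1-e^{-x}\le x^\tau$, we also have Gallager's bound
$$\bar{\mathcal E}(a)\le e^{\gamma_0}.\tag{3}$$

Call $a$ *regular* if at least $c_0L$ of its entries lie in $[1,2]$. We fix $c_0>0$ so small that irregular $a$ have $\mathsf P_\tau$-probability at most $e^{-cL}$ for all $\tau\in[0,1]$.

## IV. Poisson Bounds

An *$(\eta,D)$-flat half-space* with unit normal $\mathbf n$ and threshold $t$ is a set
$$\{g\in\mathbb R^d:\langle\mathbf n,g\rangle>t+h(g)\}.$$
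Here $h$ is constant along $\mathbf n$, $|h|\le\eta$, and $\|\nabla^jh\|\le\eta^j$ for $1\le j\le D$. Tensor norms are Hilbert–Schmidt norms.

**Proposition 1.** For all $\beta\ge1$ and $\alpha_0>0$ there is $c>0$ such that the following holds for all large $t$, uniformly in $d$ and $M$. Let $\mathcal H_1,\dots,\mathcal H_M$ be $(t^{-3},t^{\alpha_0})$-flat half-spaces with arbitrary normals and with thresholds in $[t,\beta t]$. If $g$ is standard Gaussian, then
$$\mathsf P\Big[g\notin\bigcup_m\mathcal H_m\Big]\ge\exp\Big(-\sum_m\mathsf P[g\in\mathcal H_m]\Big)-e^{-t^c}.$$

*Proof:* See Appendix A. ∎

The next two lemmas concern an arbitrary code and a regular $a$. They bound the deficit
$$\mathrm{def}(\nu)=e^{-\lambda}-\mathsf P[N=0|a],$$
which always satisfies $\mathrm{def}(\nu)\le\min\{1,\lambda^2\}$.

**Lemma 2.** There is $c_1>0$ such that, with $\nu_0=L^{c_1}$, we have $\mathrm{def}(\nu)\le e^{-3\nu_0}$ for all $\tau\in[0,1]$ and $\nu\ge-\nu_0$.

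**Lemma 3.** There are $\varepsilon_0,\varepsilon_1>0$ with the following property. If $\tau\in[1-\varepsilon_0,1]$ and $\mathcal E(a)\le e^{\gamma_0}$, then $\mathrm{def}(\nu)\le Ce^{-9\nu/4}$ for $\log L\le\nu\le\varepsilon_1L$.

*Proof:* Both lemmas are proved in Appendix B. ∎

## V. Saddlepoint Expansion of the Minimum Error Probability

Put
$$A_0(\tau)=\frac{\Gamma(2-\tau)}{(2\pi U_\tau)^{\tau/2}\sqrt{1+\tau}}.$$
Appendix C constructs smooth functions $A_1,A_2,\dots$, which vanish at $\tau=0$. Define polynomials $Q_j$ by the formal identity
$$\sum_{j\ge0}Q_j(y)h^j=\exp\Big(-\sum_{i\ge3}\frac{E_0^{(i)}(\tau)}{i!}y^ih^{i-2}\Big)\sum_{i\ge0}A_i(\tau+hy)h^{2i}.\tag{4}$$
Thus $Q_0=A_0$ and $Q_1(y)=A_0'y-A_0E_0'''y^3/6$.

Let $\varphi_V$ be the $\mathcal N(0,V)$ density, and set
$$\tilde R=TR-\frac{\log L}{2L},\qquad\Delta=\sqrt L\,\big(E_0'(\tau)-\tilde R\big),$$
$$\mathcal I_k=\int\min\big\{e^{\tau\sqrt L(u+\Delta)},\,e^{-(1-\tau)\sqrt L(u+\Delta)}\big\}\sum_{j=0}^kL^{-j/2}Q_j(\partial_u)\varphi_{V_\tau}(u)\,du .$$

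**Lemma 4.** For every $k$, uniformly in $\tau\in[0,1]$ and $R$,
$$\bar\epsilon=e^{-L(E_0(\tau)-\tau\tilde R)}\big[\mathcal I_k+O(L^{-(k+1)/2})\big].$$

*Proof:* See Appendix C. ∎

In the two theorems, $\tau$ maximizes $E_0(\tau)-\tau\tilde R$ over $[0,1]$. Then either $\Delta=0$, or $\tau=1$ and $\Delta>0$, or $\tau=0$ and $\Delta<0$. In each case $\mathcal I_0\ge c/\sqrt L$.

**Theorem 5 (Optimality of random coding).** There are $\varepsilon,c>0$ such that, for all large $L$ and all $R\ge R_{\rm cr}-\varepsilon$,
$$\big(1-e^{-L^c}\big)\,\bar\epsilon\le\epsilon^*\le\bar\epsilon .$$
If also $R\le R_{\rm cr}-\varepsilon'$ for a fixed $\varepsilon'>0$, then $e^{-L^c}$ can be replaced by $e^{-c'L}$, with $c'>0$ depending on $\varepsilon'$.

*Proof:* The upper bound is (1). Take $\varepsilon\le\varepsilon_1/(2T)$. For any code with error probability $P_e$,
$$\bar\epsilon-P_e=M^\tau e^{-LE_0(\tau)}\,\mathsf E_\tau[\mathcal J(a)],$$
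where
$$\mathcal J(a)=e^{-\gamma_0}\big(\bar{\mathcal E}(a)-\mathcal E(a)\big)=(1+\tau)\int e^{(1+\tau)\nu}\,\mathrm{def}(\nu)\,d\nu .$$
By Lemma 4, $M^\tau e^{-LE_0(\tau)}\le CL\bar\epsilon$. So it suffices to bound $\mathsf E_\tau\mathcal J$.

By (3), we always have $\mathcal J\le1$, and $\mathcal J\le0$ if $\mathcal E(a)>e^{\gamma_0}$. We may therefore assume that $a$ is regular and $\mathcal E(a)\le e^{\gamma_0}$. The levels contribute as follows.

- The levels $\nu<-\nu_0$ contribute at most $Ce^{-\nu_0}$. By Lemma 2, so do the levels $|\nu|\le\nu_0$.
- If $\tau\le1-\varepsilon_0$, the levels $\nu>\nu_0$ contribute at most $Ce^{-\varepsilon_0\nu_0}$, because $\mathrm{def}(\nu)\le e^{-2\nu}$.
- If $\tau>1-\varepsilon_0$, the levels $\nu_0<\nu\le\varepsilon_1L$ contribute at most $Ce^{-\nu_0/4}$, by Lemma 3. For $\nu>\varepsilon_1L$, the integrand is at most $e^\nu\lambda\le\mathsf P_\tau[\Sigma>\nu|a]$, by (2). These levels contribute at most $2\mathsf E_\tau(\Sigma-\varepsilon_1L)^+$ on average. This is at most $e^{-cL}$ by Chernoff's bound, since $\mathsf E_\tau\Sigma\le\varepsilon_1L/2$.

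This proves the first claim.

For the second claim, $\tau=1$ and $\mathsf E_1\Sigma\ge2\nu_1$, where $\nu_1=\varepsilon'TL/2$. By (2) and $\mathrm{def}\le\lambda^2$, the levels $\nu\le\nu_1$ contribute at most $2\mathsf E_1e^{-(\Sigma-\nu_1)^+}\le e^{-c'L}$ on average. The remaining levels are treated as in the third item, with $\nu_1$ in place of $\nu_0$. ∎

**Theorem 6 (Saddlepoint expansion).** For every $k\ge0$, uniformly in $R\ge R_{\rm cr}-\varepsilon$,
$$\epsilon^*=e^{-L(E_0(\tau)-\tau\tilde R)}\,\mathcal I_k\,\big(1+O(L^{-(k+1)/2})\big).$$

*Proof:* Combine Theorem 5 with Lemma 4 at order $k+1$. The extra term is at most $CL^{-(k+1)/2}\mathcal I_0$. Indeed, either $\mathcal I_0\ge c$, or $\Delta=0$ and the minimum inside the integral decreases in $|u|$ on each half-line. ∎

**Remark.** When $\Delta=0$,
$$\mathcal I_0=A_0(\tau)\,[\Psi(\tau)+\Psi(1-\tau)],\qquad \Psi(x)=e^{Lx^2V_\tau/2}\,Q\big(x\sqrt{LV_\tau}\big).$$
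This has the shape of the upper bound in [1, Th. 3]. It is now an asymptotic equality for $\epsilon^*$, and it holds on the closed interval $0\le\tau\le1$.

## VI. Normal Approximations and Error Exponents

**Corollary 7.** If $R$ is fixed and $TR=E_0'(\tau)$ with $0<\tau<1$, then
$$\epsilon^*\sim\frac{A_0(\tau)}{\tau(1-\tau)\sqrt{2\pi V_\tau}}\;L^{-(1+\tau)/2}\,e^{-L(E_0(\tau)-\tau TR)}.$$
If $R\ge R_{\rm cr}-\varepsilon$ and $w=T\sqrt L\,(R_{\rm cr}-R)$ is bounded below, then
$$\epsilon^*\sim\frac{\Phi(w/\sqrt{V_1})}{\sqrt{4\pi U_1L}}\;e^{-L(E_0(1)-TR)}.$$
In particular, the reliability function per coherence interval is $E_0(1)-TR$ on $[R_{\rm cr}-\varepsilon,R_{\rm cr}]$.

*Proof:* Use Theorem 5 and Lemma 4, with the stated $\tau$ and with $\tau=1$, respectively. ∎

**Corollary 8.** Fix $\epsilon\in(0,1)$, and put $x=-Q^{-1}(\epsilon)$ and $V=V_0$. There are constants $d_j$ such that, for every $k$,
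$$\log M^*=LE_0'(0)+x\sqrt{LV}+\tfrac12\log L+\sum_{j=0}^kd_jL^{-j/2}+O(L^{-(k+1)/2}).$$
With $\gamma_{\rm E}$ denoting Euler's constant and all derivatives taken at $\tau=0$,
$$d_0=\tfrac12\log(2\pi eU_0)-\gamma_{\rm E}+\frac{E_0'''}{6V}(x^2-1),$$
$$\sqrt V\,d_1=\frac x2\Big(\frac{\pi^2}6+\frac12-\frac{U_0'}{U_0}\Big)-\frac{E_0^{(4)}}{24V}(x^3-3x)-\frac{(E_0''')^2}{36V^2}(2x^3-5x).$$

*Proof:* By (1), $\bar\epsilon$ is the distribution function, at $\log M$, of $\log(\mathsf X/\mathsf{pep})$, where $\mathsf X$ is an independent unit exponential variable. Lemma 4 with $\tau=0$ is its Edgeworth expansion. By (4), its formal cumulants are generated by
$$z\mapsto-LE_0(z)-\tfrac z2\log L+\log\frac{\sum_iA_i(z)L^{-i}}{1-z},$$
which stands for the log-Laplace transform. By Theorem 5, $\log M^*$ differs from the $\epsilon$-quantile by less than every power of $1/L$. The Cornish–Fisher expansion of that quantile gives the claim. ∎

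## VII. Summary and Conclusions

For this channel, random coding determines every term of the asymptotic expansion of the minimum error probability, at all rates above $R_{\rm cr}-\varepsilon$.

The results have three limits. At and above the critical rate, we prove a relative error $e^{-L^c}$ and leave open whether it is exponentially small. Rates further below $R_{\rm cr}$ are not covered. Finally, the constants $c$ and $\varepsilon$ produced by the proof are small, so the theorems do not certify accuracy at a particular short blocklength.

## Appendix A. Proof of Proposition 1

Call the threshold scale of the proposition $t_*$. Define $B,t,\eta$ by
$$t=B^{K_1},\qquad\eta=t^{-K_2}=1/t_*.$$
We choose $K_1$ large and then $K_2$ large, depending only on $\beta$ and $\alpha_0$. The exponent in $B^C$ depends on neither, and the exponent in $t^C$ does not depend on $K_2$.

Write $p_m=\mathsf P[g\in\mathcal H_m]$ and $\lambda=\sum p_m$. We prove the bound with error $e^{-B/3}$, so we may assume $\lambda\le B$. For a pair $\alpha=\{m,m'\}$, let $q_\alpha=\langle\mathbf n_m,\mathbf n_{m'}\rangle$ be its *overlap*.

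Realize $g=\mathsf B_1$ for a Brownian motion $\mathsf B$. *Time $r$* means that $\mathsf B$ is known up to $1-r$. At that time, $\mathcal H_m$ is a flat half-space for the normalized remaining increment, with the same normal and with threshold
$$u_m=(t_m-\langle\mathbf n_m,\mathsf B_{1-r}\rangle)/\sqrt r.$$
The bound on $|h_m|$ is multiplied by $r^{-1/2}$, and the derivative bounds persist.

When the original thresholds lie in $[t,\beta t]$, call $m$ *typical at $r$* if $u_m\in[t\sqrt r/2,\,2\beta t\sqrt r]$. Given $x=\langle\mathbf n_m,g\rangle$, the variable $u_m$ is Gaussian with mean $t_m\sqrt r-(1-r)(x-t_m)/\sqrt r$ and variance at most 1. Also $\mathsf P[x>t_m+tr/4]\le Cp_me^{-t^2r/4}$. Hence, for $t^2r\ge1$,
$$\mathsf P[g\in\mathcal H_m,\ m\text{ not typical at }r]\le Cp_me^{-ct^2r}.\tag{5}$$

### A. Removing Negative Overlaps

Apply (5) at scale $t_*$ and time $r=4t^2/t_*^2$. The typical indices then have thresholds in $[t,4\beta t]$. Discarding the others costs at most $CBe^{-ct^2}$.

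Typicality of $m$ forces $\langle\mathbf n_m,\mathsf B_{1-r}\rangle\ge t_m-8\beta t^2/t_*$. By Chernoff's bound, both members of a pair with $q_\alpha<-\eta$ are therefore typical with probability at most $p_mp_{m'}e^{Ct^2-t_*/2}$. So no such pair survives, except with probability $B^2e^{-t_*/3}$.

Condition on time $r$, use Jensen's inequality, and rename $4\beta$ as $\beta$. It then suffices to prove the following statement.

> If the sets are $(\eta,B^2)$-flat, $t_m\in[t,\beta t]$, and all $q_\alpha\ge-\eta$, then the probability of avoiding them is at least $e^{-\lambda}-e^{-0.4B}$.

Again we may assume $\lambda\le B$, and then $M\le e^{\beta^2t^2}$. Put
$$r_*=e^{-B},\qquad r_0=B^5/t^2,\qquad r_1=B^{10}/t^2,\qquad k=\lceil B\rceil.$$

### B. Interpolation

Let $g_m=\mathsf B_{1-r}+\sqrt rZ_m$, with independent standard Gaussian vectors $Z_m$. Let $\phi_m(r)$ be the conditional probability of $\mathcal H_m$ at time $r$, and let $\Lambda(r)=\sum\phi_m(r)$. These are martingales as $r$ decreases. Define
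$$G(r)=\mathsf P[g_m\notin\mathcal H_m\ \forall m]=\mathsf E\prod_m(1-\phi_m(r)).$$
We must bound $G(0)$ from below.

A bivariate Gaussian tail bound gives $\mathsf E\phi_m(r)^2\le Ctp_me^{-rt^2/4}$. Therefore
$$|G(r)-\mathsf Ee^{-\Lambda(r)}|\le e^{-B}\qquad(r\ge r_0).\tag{6}$$
By Jensen's inequality, $\mathsf Ee^{-\Lambda(r)}-e^{-\lambda}$ is nonnegative and nonincreasing in $r$. Call its value at $r_0$ the *gain* $\mathcal D$. We will show that the loss between $r_0$ and $0$ is a small fraction of $\mathcal D$.

For a constant-coefficient differential operator $\mathcal O$ in $(g_1,\dots,g_M)$, let $\langle\mathcal O\rangle_r$ be the expectation of $\mathcal O\prod_m\mathbb 1\{g_m\notin\mathcal H_m\}$, with the derivatives moved onto the Gaussian density. Put $D_\alpha=\nabla_m\cdot\nabla_{m'}$ and $\mathcal V=\sum_\alpha D_\alpha$. Differentiating the density gives
$$\frac d{dr}\langle\mathcal O\rangle_r=-\langle\mathcal V\mathcal O\rangle_r.\tag{7}$$

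Integrate out the component of $Z_m$ along $\mathbf n_m$, and let $y_m$ be what remains of $g_m$. The product of indicators becomes
$$W=\prod_m\Phi(w_m),\qquad w_m=\big(t_m+h_m(y_m)-\langle\mathbf n_m,y_m\rangle\big)/\sqrt r.$$
Write $\omega_m=\varphi(w_m)/\Phi(w_m)$ and $\bar q_\alpha=\max\{q_\alpha,\eta\}$. The variable $t'=t_m+h_m(y_m)$ is independent of $\langle\mathbf n_m,y_m\rangle$. So, with $\zeta$ an independent standard normal variable,
$$\mathsf E[\varphi(w_m)f(w_m)]=\sqrt r\;\mathsf E\big[\varphi(t')f(t'\sqrt r+\sqrt{1-r}\,\zeta)\big],\qquad\varphi(t')\le Ctp_m.\tag{8}$$

View $\alpha_1,\dots,\alpha_j$ as the edges of a multigraph with degrees $k_m$. By the chain rule, $D_{\alpha_1}\cdots D_{\alpha_j}W$ is a sum of at most $(2j)^{2j}$ terms. Each is a product of derivatives of $\Phi$, times a contraction of tensors $\mathbf n_m$ and $\nabla^ih_m$ along the edges.

An edge joining two normals contributes $q_\alpha$. By Cauchy–Schwarz, the rest of the contraction is at most the product of the norms of its tensors. This gives a factor $\eta$ for each leg on an $h_m$. Since $|\Phi^{(i)}(w)|\le(|w|+i)^{i-1}\varphi(w)$,
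$$|D_{\alpha_1}\cdots D_{\alpha_j}W|\le W\,\frac{(2j)^{2j}}{r^j}\prod_i\bar q_{\alpha_i}\prod_{m:k_m\ge1}\omega_m(|w_m|+j)^{k_m-1}.\tag{9}$$
For a single edge, $D_\alpha W=W\omega_m\omega_{m'}(q_\alpha+O(\eta))/r$.

Let $\delta=B^{-K_0}$, where $K_0$ is fixed below, before $K_1$. Split $\mathcal V=\mathcal V_0+\mathcal V_+$, where $\mathcal V_+$ contains the pairs with $q_\alpha>\delta$. Then $\Gamma(r):=\langle\mathcal V_+\rangle_r\ge0$. We claim that, with $\theta=B^{-3}$, for $r\le r_1$ and $1\le j\le k$,
$$|\langle\mathcal V_0^j\rangle_r|\le\frac{\theta^j+e^{-B^2}}{r^j},\qquad|\langle\mathcal V_+\mathcal V_0^j\rangle_r|\le\frac{\theta^j\,\Gamma(r)}{r^j}+\frac{e^{-B^2}}{r^{j+1}}.\tag{10}$$

To prove (10), put $\ell=\log(1/W)$. We have $\omega_m\le C(1+|w_m|)\log(1/\Phi(w_m))$ and $w_m\ge-\sqrt{2\ell}$. The indices with $w_m>2\beta t$ contribute at most 1 to each sum below, by the bound on $M$. Hence
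$$\sum_m\omega_m(|w_m|+2B)^{i-1}\le(Ct+C\ell)^{i+1}\qquad(1\le i\le 2B).$$
It follows that the sum of (9) over all sequences of $j\le k+1$ edges is at most $e^{B^2}W^{1/2}r^{-j}$. We now distinguish three kinds of terms.

- The event $\ell>B^3$ contributes at most $e^{B^2-B^3/2}r^{-j}$.
- Sequences with an endpoint satisfying $w_m>B^6$ contribute at most $e^{-2B^2}r^{-j}$. Here we use (8) for that endpoint, noting $t'\sqrt r\le CB^5$, and the preceding bound for the others.
- In the remaining terms, all endpoints have $|w_m|\le B^6$, and the sum of $\omega_m$ over such indices is at most $CB^9$. Each endpoint is either new or one of at most $2k+2$ earlier ones. So each edge of $\mathcal V_0$ costs at most $B^C\delta/r$. The edge of $\mathcal V_+$ keeps its factor $W\omega_m\omega_{m'}q_\alpha/r\le2D_\alpha W$.

Choosing $K_0=C+3$ proves (10).

The same estimates show that $\prod_{m'\ne m}\Phi(w_{m'})\sum_{m'\ne m}\omega_{m'}\le Ct$. With (8), this gives $|G'(r)|\le Ct^2Br^{-1/2}$. Since $G$ is continuous at $0$,
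$$|G(0)-G(r_*)|\le Ct^2Be^{-B/2}.\tag{11}$$

Define
$$\Pi(r)=\sum_{j<k}\frac{(r_1-r)^j}{j!}\langle\mathcal V_0^j\rangle_{r_1},\qquad\mathcal K(r)=\int_r^{r_1}\Gamma(u)\,du.$$
Differentiating $\sum_{j<k}\langle\mathcal V_0^j\rangle_u(u-r)^j/j!$ in $u$ by means of (7) gives
$$G(r)=\Pi(r)+\int_r^{r_1}\Big[\sum_{j<k}\frac{(u-r)^j}{j!}\langle\mathcal V_+\mathcal V_0^j\rangle_u+\frac{(u-r)^{k-1}}{(k-1)!}\langle\mathcal V_0^k\rangle_u\Big]du.$$
By (10),
$$|G(r)-\Pi(r)-\mathcal K(r)|\le2\theta\,\mathcal K(r)+e^{-B}\qquad(r_*\le r\le r_1).\tag{12}$$

### C. Large Overlaps Are Bounded by the Gain

We prove
$$\mathcal K(r_0)\le B^2\mathcal D+e^{-B}.\tag{13}$$

Let $\gamma_\alpha=\langle\nabla\phi_m,\nabla\phi_{m'}\rangle$, with gradients taken in $\mathsf B_{1-r}$. Let $\bar\varphi_m$ be the conditional mean of $\varphi(w_m)$ at time $r$. Then
$$\gamma_\alpha=\bar\varphi_m\bar\varphi_{m'}(q_\alpha+O(\eta))/r,\qquad\bar\varphi_m\le Ct\phi_m+e^{-2\beta^2t^2}.$$
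Thus, for $r\ge r_0$, with $\sum_+$ running over $q_\alpha>\delta$,
$$\Gamma\le e^2\,\mathsf E\Big[e^{-\Lambda}\sum_+\gamma_\alpha\Big],\qquad\sum_+\gamma_\alpha\le\tfrac12|\nabla\Lambda|^2+C\eta t^4(1+\Lambda)^2.\tag{14}$$
Also $\sum_+\gamma_\alpha\le Ct^4(1+\Lambda)^2$, so the event $\Lambda>B^2$ contributes at most $e^{-2B}$ to $\mathcal K(r_0)$. By Itô's formula, the drifts of $e^{-\Lambda}$ and $\phi_m\phi_{m'}$ are $\frac12e^{-\Lambda}|\nabla\Lambda|^2$ and $\gamma_\alpha$.

Fix a dyadic bin $q_\alpha\in(q,2q]$ with $q\ge\delta$. Put $l=8/(qt^2)$, fix $r_e\in[r_0,r_1]$, and let
$$Y=\int_{r_e}^{r_e+l}e^{-\Lambda}\mathbb 1\{\Lambda\le B^2\}\sum_{\rm bin}\gamma_\alpha\,dr.$$
Let $J$ run over the powers of 2 up to $2B$. For large $K_1$ we have $r_e+Jl\le1$. Write $\mathsf E_J$ and $\Lambda_J$ for the conditional expectation and the value of $\Lambda$ at time $r_e+Jl$. Put $\mathcal D_J=\mathsf E_Je^{-\Lambda(r_e)}-e^{-\Lambda_J}\ge0$. By (14),
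$$\mathsf E_JY\le2\mathcal D_J+\eta^{1/2}e^{-\Lambda_J}.\tag{15}$$
We show by induction on $J$ that
$$\mathsf E_JY\le C\log(2J)\,\mathcal D_J+\eta^{J/4}e^{-\Lambda_J}+\mathcal R_J,\qquad\mathsf E\mathcal R_J\le2Je^{-B^2},\tag{16}$$
with $\mathcal R_J\ge0$. The case $J=1$ is (15). For $J\ge2$, there are three cases at time $r_e+Jl$.

*Case 1: $\Lambda_J>B^2$, or the atypical indices have $\sum\phi_m>e^{-B^3}$.* Use (15) and put its last term into $\mathcal R_J$. By (5) and Markov's inequality, this adds at most $2e^{-B^2}$ to the mean.

*Case 2: $\mathcal D_J\ge\eta^{J/8}e^{-\Lambda_J}$.* Average (16) for $J/2$. We have $\mathsf E_J\mathcal D_{J/2}\le\mathcal D_J$ and $\mathsf E_Je^{-\Lambda_{J/2}}\le e^{-\Lambda_J}+\mathcal D_J$. So the coefficient of $\mathcal D_J$ increases by at most 2.

*Case 3: neither of the above.* Since $e^{-x}\le C(e^{-x}-1+x)$ for $x\le-1$, (14) bounds the part of $\mathsf E_JY$ where $\Lambda\le\Lambda_J-1$ by $2\mathcal D_J$. Pairs with an atypical member contribute at most $t^Ce^{-B^3}$. The rest is at most
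$$e^{1-\Lambda_J}\sum\mathsf E_J[\phi_m(r_e)\phi_{m'}(r_e)],$$
where the sum is over typical pairs in the bin.

Put $\varrho=Jl/(r_e+Jl)$ and $x_\alpha=\varrho q_\alpha u_mu_{m'}$. For these pairs, $x_\alpha\in[2J,64\beta^2J]$ and $\varrho q_\alpha\le1/2$. Enlarge both sets to true half-spaces, and integrate the bivariate normal density with respect to the correlation. This gives
$$\mathsf E_J[\phi_m(r_e)\phi_{m'}(r_e)]\le C\phi_m\phi_{m'}e^{x_\alpha},\tag{17}$$
where $\phi_m$ without an argument is taken at time $r_e+Jl$.

Let $f=\sum(\phi_m(r_e)-\phi_m)$, summed over typical $m$. It is a function of the Gaussian increment between the two times. Let $\tilde f$ be its Hermite part of degree at most $n=\lceil200\beta^2J\rceil$. We bound $\|\tilde f\|_2$ from both sides.

*Lower bound.* The degree-$j$ part of $f$ has squared norm $\varrho^j\|\sum_mS_m\|^2/j!$. Here $S_m$ is the mean of $\nabla^j\mathbb 1_{\mathcal H_m}$ in the normalized remaining increment. Expand $\langle S_m,S_{m'}\rangle$ as in (9), noting that $u_m\ge B^{5/2}/2\gg n^2$.

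The term without any $h$ equals $(1+o(1))\phi_m\phi_{m'}(q_\alpha u_mu_{m'})^j$. There are at most $(2j)^{2i}$ terms with $i$ legs on the $h$'s. Each is at most $2\phi_m\phi_{m'}(\bar q_\alpha u_mu_{m'})^j(\eta/\bar q_\alpha)^{i/2}$. So the first term dominates when $q_\alpha\ge\sqrt\eta$. The other pairs contribute at most $B^4(\sqrt\eta\,t^C)^j$ in absolute value.

For pairs in the bin, $\sum_{j=J}^nx_\alpha^j/j!\ge ce^{x_\alpha}$. Summing over $J\le j\le n$ gives
$$\sum\phi_m\phi_{m'}e^{x_\alpha}\le C\|\tilde f\|_2^2+\eta^{J/3}.\tag{18}$$

*Upper bound.* Since $\min\{x^2,|x|\}\le3(e^{-x}-1+x)$,
$$\mathsf E_J\min\{f^2,|f|\}\le\mathcal G:=3e^{\Lambda_J}\mathcal D_J+4e^{-B^3}\le4\eta^{J/8}.$$
Hypercontractivity [19, Ch. 5] states that $\|\tilde f\|_p\le p^{n/2}\|\tilde f\|_2$ for $p\ge2$. Split $\|\tilde f\|_2^2=\mathsf E_J[f\tilde f]$ at $|f|=1$. On $|f|>1$, apply Hölder's inequality with $p=t^3$, using $|f|\le M\le e^{t^3}$. For large $K_2$, this gives
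$$\|\tilde f\|_2\le\mathcal G^{1/2}+e\,t^{3n/2}\mathcal G^{3/4}\le C\mathcal G^{1/2}.$$

Together with (17) and (18), this proves (16) in Case 3.

Now take expectations in (16), with $J\in[B,2B]$. Sum over intervals of length $l$ that cover $[r_0,r_1]$, and over the $O(\log B)$ bins. For each bin, every time lies in $O(B)$ of the windows $[r_e,r_e+Jl]$. So the terms $\mathsf E\mathcal D_J$ of one bin sum to $O(B)\mathcal D$. This proves (13).

### D. Conclusion

By (6), (12) and (13), we have $|\Pi-e^{-\lambda}|\le CB^2\mathcal D+Ce^{-B}$ on $[r_0,r_1]$. Markov's inequality for polynomials states that, on $[0,r_1]$,
$$\sup|\Pi'|\le\frac{2k^2}{r_1}\sup|\Pi-e^{-\lambda}|.$$
Since $r_0/r_1=B^{-5}$, the supremum on the right is at most twice the supremum over $[r_0,r_1]$. Hence
$$|\Pi(r_*)-\Pi(r_0)|\le C\mathcal D/B+Ce^{-B}.$$
Apply (12) at $r_*$ and at $r_0$, and use $\mathcal K(r_*)\ge\mathcal K(r_0)$:
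$$G(r_*)\ge G(r_0)-\frac{C\mathcal D}B-4\theta\mathcal K(r_0)-Ce^{-B}\ge e^{-\lambda}+\Big(1-\frac CB\Big)\mathcal D-Ce^{-B}.$$
With (11), this completes the proof. ∎

## Appendix B. Proofs of Lemmas 2 and 3

### A. Small Random Rotations

We condition on $a$. Let $\mathcal S=\{\ell:a_\ell\in[1,2]\}$ and $n=|\mathcal S|$. For small $\sigma>0$, put $K=\sigma^2n$.

Take $\mathbf z_\ell$ independent and uniform on the unit sphere. For $\ell\in\mathcal S$, let $\mathbf v_\ell=e^{\sigma g_\ell}\mathbf z_\ell$, where the $g_\ell$ are independent standard Gaussian vectors in the space of skew-Hermitian matrices with the Frobenius norm. For other $\ell$, let $\mathbf v_\ell=\mathbf z_\ell$. Then $\mathbf v$ is uniform and $(\mathbf z,\mathbf v)$ is exchangeable.

Given $\mathbf z$, the variable $\xi_m(\mathbf v)$ is a sum of functions of single $g_\ell$, whose $j$th derivatives are bounded by $(C\sigma)^j$. Let $\mathbf k_m$ be its gradient at $g=0$. A second-order expansion gives
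$$|\mathbf k_m|^2=K\mathsf v_m,\qquad\mathsf E[\xi_m(\mathbf v)|\mathbf z]=\xi_m(\mathbf z)-K(\mathsf d_m+O(\sigma)),$$
where, with $b_{m\ell}$ evaluated at $\mathbf z$,
$$\mathsf v_m=\frac1n\sum_{\mathcal S}2a_\ell^2b_{m\ell}(1-b_{m\ell}),\qquad\mathsf d_m=\frac1n\sum_{\mathcal S}a_\ell(Tb_{m\ell}-1).$$
Let $\bar{\mathsf v}\in[c,C]$ be the mean of the first average under $\mathsf P_\tau[\cdot|a]$. The second then has mean $s\bar{\mathsf v}/2$. This follows by integrating the derivative of $b(1-b)^{T-1}e^{sab}$ over $[0,1]$.

Fix a small $\zeta>0$. Call $m$ *typical* at $\mathbf z$ if both averages are within $\zeta$ of these means and
$$\Delta_m:=\gamma-\mathsf E[\xi_m(\mathbf v)|\mathbf z]\in[\bar{\mathsf v}K/4,\;2\bar{\mathsf v}K].$$
Then $t_m:=\Delta_m/|\mathbf k_m|$ lies in $[c\sqrt K,C\sqrt K]$. For $\sigma\le c\zeta$,
$$\sum_m\mathsf P[\xi_m(\mathbf v)>\gamma,\ m\text{ not typical}]\le Ce^{-\nu-cK},\tag{19}$$
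with $c$ independent of $\zeta$.

To see this, change measure as in (2) and fix a small $c'>0$. The event $\Sigma>\nu+c'K$ contributes at most $e^{-\nu-c'K}$. Under $\mathsf P_\tau$, the following three facts hold, except with probability $Ce^{-cK}$.

- The two averages, evaluated at $\mathbf v$, are within $\zeta/2$ of their means, by Hoeffding's inequality.
- They change by at most $C\sigma$ from $\mathbf v$ to $\mathbf z$.
- We have $|\xi_m(\mathbf z)-\xi_m(\mathbf v)+Ks\bar{\mathsf v}/2|\le c'K$, by exchangeability and Gaussian concentration.

Together they give $\Delta_m=K(s\bar{\mathsf v}+O(c'))$, which proves (19).

### B. Proof of Lemma 2

Take $K=L^{1/20}$ and $D=\lceil L^{1/1000}\rceil$. For typical $m$, the event $\xi_m(\mathbf v)>\gamma$ reads
$$\langle\mathbf n_m,g\rangle+\varrho(g)>t_m,\qquad\mathbf n_m=\mathbf k_m/|\mathbf k_m|.$$
Here $\varrho$ is the centered Taylor remainder divided by $|\mathbf k_m|$. We modify this event to obtain a flat half-space. We use cutoffs $\chi$ that equal 1 on the unit ball, vanish outside the ball of radius 2, and satisfy $\|\nabla^j\chi\|\le(CD)^j$ for $j\le D$.

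First, multiply the $\ell$th Taylor remainder by $\chi(g_\ell/L^{1/5})$, and absorb the $o(1)$ change of mean into $t_m$. Squared derivative norms add over $\ell$, and $\sigma L^{2/5}\le1$. So now $\|\nabla^j\varrho\|\le(CDL^{-1/5})^j$ for $1\le j\le D$.

Second, replace $\varrho$ by $\hat\varrho=\varrho\,\chi(L^{1/10}\varrho)$. Then $|\hat\varrho|\le2L^{-1/10}$ and $\|\nabla^j\hat\varrho\|\le\eta_1^j$, where $\eta_1=CD^3L^{-1/10}$. By Gaussian concentration, the two changes alter the event with probability at most $e^{-L^{1/6}}$.

The boundary of the modified set is the graph $\langle\mathbf n_m,g\rangle=t_m+h(g)$, where
$$h=-\hat\varrho\big(g^\perp+(t_m+h)\mathbf n_m\big)$$
and $g^\perp$ is the component of $g$ orthogonal to $\mathbf n_m$. Repeated differentiation expresses $\nabla^jh$ as a sum over at most $j^{2j}$ rooted trees with $j$ labelled leaves. Each term has norm at most $(4\eta_1)^j$.

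The modified set is therefore $(L^{-0.09},D)$-flat, with threshold of order $L^{1/40}$. Its probability is at least $e^{-CK}$, so the modification has relative size at most $e^{-L^{1/7}}$.

Proposition 1 applies to the typical indices, conditionally on $\mathbf z$. Average over $\mathbf z$ with Jensen's inequality, and use (19) and $\lambda\le e^{\nu_0}$. This gives
$$\mathrm{def}(\nu)\le e^{-L^c}+Ce^{\nu_0}\big(e^{-cL^{1/20}}+e^{-L^{1/7}}\big).$$
A small $c_1$ completes the proof. ∎

### C. Proof of Lemma 3

Take $K=A\nu$. We choose $A$ large, then $\delta$ small, then $\zeta,\varepsilon_0,\sigma_2$ small, and finally $\varepsilon_1$ small. The last choice makes $\sigma$ small.

Let $\chi$ be the piecewise linear function that equals 1 on $[\gamma+e^{-\nu},\gamma+3L]$ and vanishes outside $[\gamma,\gamma+4L]$. For typical $m$, put $\chi_m=\chi(\xi_m(\mathbf v))$ and $p_m=\mathsf E[\chi_m|\mathbf z]$. Let $q_\alpha$ be the cosine of the angle between $\mathbf k_m$ and $\mathbf k_{m'}$.

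For bounded $\theta_i$ and at most three indices, a Taylor expansion in each block gives
$$\log\mathsf E\Big[e^{\sum_i\theta_i(\xi_i-\mathsf E[\xi_i|\mathbf z])}\Big|\mathbf z\Big]=\tfrac12\Big|\sum_i\theta_i\mathbf k_i\Big|^2+O(\sigma K).\tag{20}$$
Chernoff's bound, and a Gaussian mean shift along $\mathbf k_m$ for the lower bound, then give
$$\log p_m=-t_m^2/2+O(\sigma K+\sqrt K).\tag{21}$$
For large $A$, therefore, $e^{-CK}\le p_m\le e^{-20\nu}$, and (19) is at most $Ce^{-3\nu}$.

*Step 1: deleting close pairs.* Given $\mathbf z$, choose greedily a maximal matching among the typical pairs with $q_\alpha>\delta$.

Let $\mathbf v'$ be another rotation of $\mathbf z$, with parameter $\sigma_2$, and put $K_2=\sigma_2^2n$. For a matched pair, shift the Gaussian vector by half the sum of the two gradients. The Gibbs variational inequality gives
$$\log\mathsf E\big[e^{\min\{\xi_m(\mathbf v'),\xi_{m'}(\mathbf v')\}}\big|\mathbf z\big]\ge\gamma-CK+K_2\bar{\mathsf v}\Big(\frac{1+q_\alpha}4-\frac s2\Big)-C(\zeta+\sigma_2)K_2.$$
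Since $s\le\frac12+\varepsilon_0$ and $\gamma\ge\gamma_0$, the right side is at least $\gamma_0+3\nu$ by our choice of constants.

The sum of these minima over the matching is at most $\sum_me^{\xi_m}-\max_me^{\xi_m}$. Since $\mathcal E(a)\le e^{\gamma_0}$, the expected number of matched pairs is at most $e^{-3\nu}$. Delete all matched indices. Among the remaining typical indices, every $q_\alpha\le\delta$.

Let $\Lambda=\sum p_m$ over these indices. Under $\mathsf P_\tau[\cdot|a]$, the variable $\xi$ has a bounded density. So the lower ramp of $\chi$ loses at most $Ce^{-2\nu}$, and
$$\lambda-Ce^{-2\nu}\le\mathsf E\Lambda\le\lambda.\tag{22}$$

Call a pair *exceptional* if $q_\alpha<-2\sqrt\delta$. Each index has at most $1/\delta$ exceptional partners. Indeed, the average of the unit gradients of $j$ such partners has squared norm at least $4\delta$ and at most $\delta+1/j$.

*Step 2: a low-degree approximation.* Let $k=\lfloor\nu\rfloor$. Let $\tilde\chi_m$ be the sum of the terms in the Hoeffding decomposition of $\chi_m$ that involve at most $k$ of the $g_\ell$. We claim that, conditionally on $\mathbf z$ and for nonexceptional pairs,
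$$\mathsf E\tilde\chi_m^2\le e^{-5\nu}p_m,\qquad|\mathsf E\chi_m\chi_{m'}-\mathsf E\tilde\chi_m\tilde\chi_{m'}|\le e^{-\nu}p_mp_{m'}.\tag{23}$$

For the first bound, resample each $g_\ell$ independently with probability $1/2$. Then $\mathsf E\tilde\chi_m^2$ is at most $2^k$ times the mean product of the two copies of $\chi_m$. Expanding as in (20), Chernoff's bound limits this mean to $\exp(-2t_m^2/3+C\sigma K)\le p_m^{1.3}$.

For the second bound, the Fourier transform of $\chi$ has $L^1$ norm at most $Ce^{2\nu}$. So it suffices to bound the difference by $e^{-C'K}$, for a fixed large $C'$, when $\chi_m,\chi_{m'}$ are replaced by $e^{i\omega\xi_m},e^{i\omega'\xi_{m'}}$.

Let $\mu_\ell,\mu_\ell'$ be the means of the centered $\ell$th factors of these two products. Let $c_\ell$ be the mean of their product minus $\mu_\ell\mu'_\ell$. Up to a phase, the difference is the sum of the coefficients of degree above $k$ in
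$$F(x)=\prod_{\ell\in\mathcal S}(\mu_\ell\mu_\ell'+xc_\ell).$$
Put $\Omega=\max\{|\omega|,|\omega'|\}$, and let $\Omega_0$ be a large constant.

Suppose first that $\Omega\ge\Omega_0$. Consider the phase of either product, or the sum of the two phases, when it involves the frequency $\Omega$. Its squared gradient is at least $c\Omega^2K$. So at least $cn$ blocks have gradient of order $\Omega\sigma$, while all Hessians are $O(\Omega\sigma^2)$.

In each such block the phase is monotone along the gradient on a unit cube. Its characteristic function thus has modulus at most $1-c\min\{\Omega^2\sigma^2,1\}$. Also $|c_\ell|\le1-|\mu_\ell\mu'_\ell|$, by Cauchy–Schwarz. Hence, at $x=1$ and on $|x|=1/2$,
$$|F(x)|\le e^{-c\min\{\Omega^2K,\,n\}}.$$
Cauchy's estimate costs a factor $2^{k+1}$. This gives the claim for large $\Omega_0$ and small $\sigma$.

Suppose next that $\Omega<\Omega_0$. The numbers $z_\ell=c_\ell/(\mu_\ell\mu'_\ell)$ satisfy
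$$\Big|\sum z_\ell\Big|\le C(\sqrt\delta+\sigma)K,\qquad\sum|z_\ell|^2\le C\sigma^2K.$$
Use $|1+w|\le e^{\mathrm{Re}\,w+|w|^2/2}$. For small $\delta$ and $\sigma$, it gives $|F|\le e^K$ on the circle $|x|=e^{A(C'+2)}$. Cauchy's estimate again gives the claim. This proves (23).

*Step 3: counting.* Consider a group of remaining indices with $\Lambda'=\sum p_m\le2e^{-\nu/2}$. We have $\mathsf E(\sum\tilde\chi_m)^2\ge\Lambda'^2$. Use (23), and bound the exceptional pairs by Cauchy–Schwarz:
$$\sum_{m<m'}\mathsf E\chi_m\chi_{m'}\ge\tfrac12(1-e^{-\nu})\Lambda'^2-Ce^{-5\nu}\Lambda'.$$
By (20), (21) and $q_\alpha\le\delta$, every triple satisfies $\mathsf E\chi_m\chi_{m'}\chi_{m''}\le e^{\nu/4}p_mp_{m'}p_{m''}$.

Let $N'$ count the indices of the group, each included independently with probability $\chi_m$. Since $(N'-1)^+\ge\binom{N'}2-\binom{N'}3$,
$$\mathsf E[(N'-1)^+|\mathbf z]\ge\tfrac12(1-Ce^{-\nu/4})\Lambda'^2-Ce^{-5\nu}\Lambda'.$$

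Partition the indices into groups with $\Lambda'\in[e^{-\nu/2},2e^{-\nu/2}]$ and one smaller group. The full groups have $\Lambda'^2/2\ge\lambda\Lambda'$. The last group has $\Lambda'^2/2\ge\lambda\Lambda'-\lambda^2/2$. The function $(N-1)^+$ is monotone and superadditive, so (22) gives
$$\mathsf E(N-1)^+\ge\lambda^2/2-Ce^{-9\nu/4}.$$
Since $\lambda-1+e^{-\lambda}\le\lambda^2/2$, the lemma follows. ∎

## Appendix C. Proof of Lemma 4

Let $\mathsf G$ be an independent Gamma$(2,1)$ variable. Then $1-e^{-x}=\mathsf E\min\{1,x/\mathsf G\}$. Put
$$Z=L^{-1/2}\big(\log(\mathsf G/\mathsf{pep})-LE_0'(\tau)-\tfrac12\log L\big).$$
Let $f(u)$ be the density of $Z$ under $\mathsf P_{\rm ch}$, multiplied by $e^{L(E_0-\tau E_0')-\tau\sqrt Lu}$.

By (1), the lemma holds without error if the sum in $\mathcal I_k$ is replaced by $f$. The minimum in $\mathcal I_k$ is at most 1. So it suffices to show that this sum approximates $f$ in $L^1$ to within $O(L^{-(k+1)/2})$.

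Put $X_0=(S-LE_0')/\sqrt L$ and $I=\sqrt L\,e^S\mathsf{pep}\le\sqrt L$. A change of measure gives
$$\mathcal F_\tau(y):=\int e^{-yu}f(u)\,du=\Gamma(2-z)\,\mathsf E_\tau[e^{-yX_0}I^z],\qquad z=\tau+y/\sqrt L.$$
We expand this for $\tau\in[0,3/2]$ and $0\le\mathrm{Re}\,y\le1$. *Negligible* means $O(L^{-A})$, where $A$ can be made as large as desired by keeping enough terms.

*Step 1: expansion of $I$.* Let $x_\ell=sa_\ell$ and $k_j(x)=x^j\kappa^{(j)}(x)$. Define
$$X_1=L^{-1/2}\sum_\ell\big(x_\ell b_\ell-k_1(x_\ell)\big),\qquad X_j=L^{-1/2}\sum_\ell\big(k_j(x_\ell)-\mathsf E_\tau k_j\big)\quad(j\ge2).$$
All summands have uniformly bounded moments of every order. The summands of $X_0$ and $X_1$ have an exponential moment.

Let $\psi_\ell$ be the centered characteristic function of $x_\ell b_\ell$ under $\mathsf P_\tau[\cdot|a]$. Fourier inversion gives
$$I=\frac1{2\pi}\int\frac{e^{-iuX_1}\prod_\ell\psi_\ell(u/\sqrt L)}{1+iu/\sqrt L}\,du.$$
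Outside an event of negligible probability, $a$ is regular and $|X_1|\le C_A\sqrt{\log L}$. Moreover, the $x_\ell$ and the finitely many other $X_j$ that we use are at most $\log^2L$ in absolute value.

The product then has modulus at most $(1+cu^2/L)^{-cL}$, so only $|u|\le\log^2L$ matters. In that range, expand its logarithm in the cumulants $L\mathsf E_\tau k_j+\sqrt LX_j$ and integrate term by term. The Gaussian factor that results is at least a fixed power of $1/L$, so we may raise the expansion to the power $z$. For $|z|\le\log^2L$, up to a negligible error,
$$I^z=(2\pi U_\tau)^{-z/2}e^{-zX_1^2/(2U_\tau)}\Big(1+\sum_{j\ge1}L^{-j/2}p_j(X,z)\Big).\tag{24}$$
The sum is finite, and $p_j$ is a polynomial with the parity of $j$ in $X=(X_1,X_2,\dots)$.

*Step 2: averaging.* Multiply (24) by a smooth cutoff at the scales just described, and write the result as a Fourier integral in $X$, as in [21]. Frequencies $|u|>L^{1/20}$ are negligible. It remains to evaluate $\mathsf E_\tau e^{-yX_0+iu\cdot X}$.

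For $|y|\le L^{1/10}$, use the cumulant expansion. This replaces the law of $(X_0,X)$ by its formal Edgeworth series, after which the cutoff can be removed. In the limiting Gaussian law, $X_1$ has variance $U_\tau$, and $X_0-X_1$ is independent of $X_1$ with variance $V_\tau-sU_\tau$. Evaluate the Gaussian integrals and expand in $z-\tau$. Up to a negligible error,
$$\mathcal F_\tau(y)=e^{V_\tau y^2/2}\sum_jL^{-j/2}\tilde Q_j(y).\tag{25}$$
Here $\tilde Q_0=A_0(\tau)$, and $\tilde Q_j$ is a polynomial with the parity of $j$ whose coefficients are smooth in $\tau$.

Now let $y=ix$ with $L^{1/10}<|x|\le\sqrt L\log^2L$. Given $x_\ell\in[1/2,2]$, the summand of $X_0$ has a density of bounded variation. Since $|u|\ll\min\{|x|,\sqrt L\}$, each one-block factor has modulus at most $1-c\min\{x^2/L,1\}$. So this range is negligible. Larger $|x|$ are negligible because $\Gamma(2-z)$ decays exponentially and $|I^z|\le L$.

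Fourier inversion now gives
$$f=\sum_jL^{-j/2}\tilde Q_j(\partial_u)\varphi_{V_\tau}$$
with a uniformly negligible error. The error is therefore negligible in $L^1([-\sqrt L,\sqrt L])$. By (25) at $y=0$, the total masses also agree, so the mass of $f$ outside this interval is negligible. This gives the $L^1$ expansion to every order.

*Step 3: the polynomials.* Define $A_i(\tau)=\tilde Q_{2i}(0)$. Since $\mathcal F_0(0)=1$, we have $A_i(0)=0$ for $i\ge1$. For real $y\in[0,1]$, the definition of $\mathcal F$ gives
$$\mathcal F_\tau(y)=e^{-L[E_0(z)-E_0(\tau)-(z-\tau)E_0'(\tau)]}\,\mathcal F_z(0).$$
Expanding both sides by (25) shows that $\tilde Q_j$ is the polynomial $Q_j$ of (4). ∎
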